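# A short proof of the uniform law for convergence to the local times of linear fractional stable motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duffy (2016) showed that kernel averages of the partial sums of a linear process converge to the local time of a linear fractional stable motion, uniformly in the kernel and the level, and with a random bandwidth. We give a short proof of this theorem. It rests on one maximal inequality, for which the model need only supply a bound on conditional means. The argument also constructs the local time, and gives uniformity over the whole line without any hypothesis on the extremes of the partial sums.

## 1. Introduction

Let $\{v_t\}$ be a scalar linear process whose partial sums $x_t$, rescaled as $d_n^{-1}x_{\lfloor ns\rfloor}$, have a linear fractional stable motion $X$ as their finite-dimensional limit. This paper concerns the convergence

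$$
\mathcal L_n^f(a,h_n):=\frac{d_n}{nh_n}\sum_{t=1}^n f\Big(\frac{x_t-d_na}{h_n}\Big)\rightsquigarrow \mathcal L(a)\int_{\mathbb R} f, \tag{1.1}
$$

where $\mathcal L$ is the local time of $X$. The finite-dimensional form of (1.1) is a basic tool in nonparametric cointegrating regression [Jeganathan (2004), Wang and Phillips (2009)]. To study the global behavior of an estimator, one needs (1.1) to hold uniformly in $a$.

For random walks, such uniform results are classical [Perkins (1982); Borodin and Ibragimov (1995), Chapter V]. The general result is Theorem 3.1 of Duffy (2016), which allows dependent and heavy-tailed increments, a class of functions $f$, and a random $h_n$. Its methods are developed further in Duffy (2017, 2020). Liu, Chan and Wang (2014) take a different route, for fixed $f$ and deterministic $h_n$, but assume a strong approximation that fails for many of the processes considered here [see Duffy (2016), Remark 3.2]. We know of no other proof in full generality.

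The difficulty is to bound $\sum_t g(x_t)$ when $g$ has *zero energy*, that is, when $\int g=0$. Duffy splits this sum into $n$ martingales and estimates their quadratic variations through double Fourier integrals. Burkholder's inequality and a martingale tail inequality then yield two separate bounds, which are combined with Jeganathan's finite-dimensional theorem.

Our purpose is to show that conditional *first* moments are enough. A one-line identity turns them into a bound on conditional second moments, and all higher moments follow by an induction. The resulting estimate can be integrated over $a\in\mathbb R$, and so controls the supremum over the whole line. The martingale decomposition, the double Fourier integrals and the Orlicz norms are not needed. Neither the finite-dimensional form of (1.1) nor the existence of $\mathcal L$ is assumed.

Several ingredients are borrowed. The passage from conditional second moments to higher moments is the probabilistic John–Nirenberg argument [Garsia (1973)]. Lê (2022) uses it in this way for additive functionals, and like him we apply the energy inequality to the running maximum. The comparison with a smoothed kernel and the estimate for characteristic functions appear in Jeganathan (2004). The progression from a triangular kernel to Lipschitz functions, handled on a grid, and then to brackets is Duffy's. Our contribution is Proposition 4.1, with its short proof, and the reduction of the whole theorem to it.

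Section 2 describes the model, and Section 3 states the theorem. Section 4 outlines the argument and states Proposition 4.1. The theorem is proved in Section 5 and the proposition in Section 6, with the help of two lemmas proved in Section 7.

### 1.1. Notation

We write $\rightsquigarrow$ for weak convergence as in van der Vaart and Wellner (1996); $o_p(1)$ refers to outer probability where necessary. The space $\ell_\infty(Q)$ of bounded functions on $Q$ and the space $C_0$ of continuous functions on $\mathbb R$ vanishing at infinity both carry the supremum norm.

$\mathrm{BI}$ is the set of bounded integrable Borel functions on $\mathbb R$, and $\mathrm{BIL}_\beta$ consists of the Lipschitz $f\in\mathrm{BI}$ with $\int|f(x)||x|^\beta\,dx<\infty$. The Lipschitz constant of $f$ is $\operatorname{Lip}(f)$. We put $\hat f(\lambda):=\int e^{i\lambda x}f(x)\,dx$ and $f_\delta(x):=\delta^{-1}f(x/\delta)$.

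The constant $C$ may change from line to line. We write $y\lesssim z$ for $y\le Cz$, and $y\asymp z$ for $y\lesssim z\lesssim y$.

## 2. Model and assumptions

The three assumptions of this paper are those of Duffy (2016).

**Assumption 1.** (i) The variables $\varepsilon_t$, $t\in\mathbb Z$, are i.i.d. and attracted to a strictly stable law of index $\alpha\in(0,2]$. Their characteristic function $\psi$ belongs to $L^{p_0}$ for some $p_0\in[1,\infty)$.

(ii) We have $x_t=\sum_{s=1}^t v_s$ and $v_t=\sum_{k\ge0}\phi_k\varepsilon_{t-k}$, and one of the following holds, where $\pi_k>0$ is slowly varying:

- (a) $\alpha>1$, $\sum|\phi_k|<\infty$ and $\sum\phi_k\ne0$, in which case we set $H:=1/\alpha$;
- (b) $\phi_k\sim k^{H-1-1/\alpha}\pi_k$, with $H\in(0,1)$ and $H>1/\alpha$;
- (c) $\phi_k\sim k^{H-1-1/\alpha}\pi_k$, with $H\in(0,1)$, $H<1/\alpha$ and $\sum\phi_k=0$.

By (i), there is a positive sequence $b_m$, regularly varying with index $1/\alpha$, such that

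$$
b_m^{-1}\sum_{t=1}^m\varepsilon_t\rightsquigarrow Z_\alpha(1),\qquad |\mathbb Ee^{i\lambda Z_\alpha(1)}|=e^{-|\lambda|^\alpha}. \tag{2.1}
$$

Here $Z_\alpha$ is a strictly stable Lévy motion on $\mathbb R$, taken to be symmetric when $\alpha=1$, as in Duffy (2016). Moreover, $-\log|\psi|$ is regularly varying at zero with index $\alpha$ [Ibragimov and Linnik (1971), Theorem 2.6.5].

Let $c_k:=|\sum_j\phi_j|$ in case (a), and $c_k:=|H-1/\alpha|^{-1}k^{H-1/\alpha}\pi_k$ otherwise. Define

$$
\Phi_k:=\sum_{j=0}^k\phi_j,\qquad d_k:=b_kc_k,\qquad e_k:=k/d_k .
$$

Then $d_k$ is regularly varying with index $H\in(0,1)$. Karamata's theorem [Bingham, Goldie and Teugels (1987), Theorem 1.5.11] gives $|\Phi_k|\sim c_k$, and also

$$
\frac1n\sum_{k=1}^n\Big(\frac{d_n}{d_k}\Big)^{1+\kappa}\lesssim1\qquad\text{whenever }H(1+\kappa)<1. \tag{2.2}
$$

The only limit theorem for $\{x_t\}$ that we import is the following [Kasahara and Maejima (1988), Theorems 5.1–5.3].

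**Proposition 2.1.** *Under Assumption 1, the finite-dimensional distributions of $X_n(s):=d_n^{-1}x_{\lfloor ns\rfloor}$, $s\in[0,1]$, converge to those of*

$$
X(s):=\int_{\mathbb R}\big[(s-y)_+^{H-1/\alpha}-(-y)_+^{H-1/\alpha}\big]\,dZ_\alpha(y),
$$

*where $X:=Z_\alpha$ if $H=1/\alpha$.*

**Remark 2.1.** We have taken $d_n>0$, so $Z_\alpha$ is to be replaced by $-Z_\alpha$ in the definition of $X$ if $\Phi_k$ is eventually negative. We use a measurable version of $X$, and write

$$
\mu(E):=\int_0^1\mathbf 1\{X(s)\in E\}\,ds
$$

for its occupation measure. The *local time* $\mathcal L$ is the continuous density of $\mu$. Its existence will be part of our conclusion.

## 3. The uniform law

The bandwidth $h_n$ is a random variable, which may depend on $\{x_t\}$ in any way.

**Assumption 2.** With probability tending to one, $h_n\in\mathscr H_n:=[\underline h_n,\overline h_n]$. The endpoints are positive and deterministic, with $\overline h_n=o(d_n)$ and $\underline h_n^{-1}=o(e_n\log^{-2}n)$.

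A *continuous $\tau$-bracket* is a set $[l,u]:=\{f: l\le f\le u\}$, where $l$ and $u$ are continuous and integrable, and $\|u-l\|_1<\tau$.

**Assumption 3.** (i) $\mathscr F\subset\mathrm{BI}$, and for some $\beta>0$ there is an $F\in\mathrm{BIL}_\beta$ with $|f|\le F$ for all $f\in\mathscr F$.

(ii) For every $\tau>0$, finitely many continuous $\tau$-brackets cover $\mathscr F$.

**Theorem 3.1.** *Under Assumptions 1–3, $\mu$ almost surely has a density $\mathcal L\in C_0$, and (1.1) holds in $\ell_\infty(\mathscr F\times\mathbb R)$.*

**Remark 3.1.** This contains both parts of Theorem 3.1 in Duffy (2016). Part (i) of that theorem asserts (1.1) in the weaker topology of uniform convergence on compacta. Part (ii) asserts it in $\ell_\infty(\mathscr F\times\mathbb R)$, provided that $\inf X_n\rightsquigarrow\inf X$ and $\sup X_n\rightsquigarrow\sup X$. That proviso, which we do not need, fails when $\alpha<2$ and $H<1/\alpha$ [Duffy (2016), Remark 2.4].

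## 4. Outline of proof and an auxiliary result

### 4.1. Outline of proof

Let $\mu_n$ be the empirical distribution of $x_1/d_n,\dots,x_n/d_n$. For a probability measure $\nu$, put

$$
\nu[g](a):=\int g(x-a)\,\nu(dx).
$$

Then $\mathcal L_n^f(\cdot,h)=\mu_n[f_\delta]$ with $\delta=h/d_n$. Using the triangular kernel $K(x):=(1-|x|)_+$, define

$$
L_{n,j}:=\mu_n[K_{2^{-j}}],\qquad J_n:=\lfloor\log_2d_n\rfloor,\qquad \mathcal L_n:=L_{n,J_n},
$$

and

$$
R_n(f):=\sup_{h\in\mathscr H_n}\sup_{a\in\mathbb R}\Big|\mathcal L_n^f(a,h)-\mathcal L_n(a)\int f\Big|.
$$

We shall prove, in turn, that

- (i) $\mathcal L$ exists and $\mathcal L_n\rightsquigarrow\mathcal L$ in $C_0$;
- (ii) $R_n(f)=o_p(1)$ for each $f\in\mathrm{BIL}_\beta$;
- (iii) $\sup_{f\in\mathscr F}R_n(f)=o_p(1)$.

Steps (i) and (ii) each require a bound on $\|\mu_n[g]\|_\infty$ for a zero energy function $g$. The functions concerned are $K_{r/2}-K_r$ and $f_\delta-f_\delta*K_r$, respectively. Step (iii) is a bracketing argument.

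### 4.2. Key auxiliary result

Fix $\gamma\in(0,1]$ with $H(1+\gamma)<1$.

**Proposition 4.1.** *Under Assumption 1, there is a constant $C$, depending only on $\gamma$ and the model, with the following property. Let $r\ge1/d_n$, and let $g$ be a Lipschitz function with*

$$
\|g\|_1\le1,\qquad \|g\|_\infty\le n,\qquad |\hat g(\lambda)|\le r|\lambda|\quad\text{for all }\lambda. \tag{4.1}
$$

*Then, for every integer $p\ge1$,*

$$
\mathbb E\|\mu_n[g]\|_\infty^{p+1}\le(p+1)!\,\operatorname{Lip}(g)\,\Big[C\Big(r^\gamma+\frac{\|g\|_\infty}{n}\Big)\Big]^{(p-1)/2}.
$$

We take $p$ fixed in step (i), and of order $\log n$ in step (ii).

## 5. Proof of Theorem 3.1

Throughout, $n$ is large enough that $2\le d_n\le n$ and $D_n:=[\underline h_n/d_n,\overline h_n/d_n]\subset[1/n,1]$.

**(i) The triangular kernel.** Let $0\le j<J_n$, $r:=2^{-j}$ and $g:=(K_{r/2}-K_r)/2$. This function vanishes outside $[-r,r]$, and has $\int g=0$, $\|g\|_1\le1$ and $\|g\|_\infty\le1/r\le d_n$. It therefore satisfies (4.1). Also $\operatorname{Lip}(g)\le3r^{-2}$ and, since $H(1+\gamma)<1$,

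$$
\|g\|_\infty/n\le d_n/n\lesssim d_n^{-\gamma}\le r^\gamma .
$$

Fix $p$ with $\gamma(p-1)\ge6$. Proposition 4.1 gives $\mathbb E\|\mu_n[g]\|_\infty^{p+1}\lesssim r$. Thus, with $\theta:=1/(p+1)$,

$$
\mathbb E\|L_{n,j+1}-L_{n,j}\|_\infty\lesssim2^{-\theta j},\qquad 0\le j<J_n. \tag{5.1}
$$

We next let $n\to\infty$ with $j$ fixed. For bounded continuous $G$ and $m\in\mathbb N$, Proposition 2.1 and bounded convergence give

$$
\mathbb E\Big(\int_0^1G(X_n(s))\,ds\Big)^m=\int_{[0,1]^m}\mathbb E\prod_{i=1}^mG(X_n(s_i))\,ds\to\mathbb E\Big(\int G\,d\mu\Big)^m .
$$

These variables are uniformly bounded, and $\int G\,d\mu_n=\int_0^1G(X_n(s))\,ds+O(1/n)$. Hence $\int G\,d\mu_n\rightsquigarrow\int G\,d\mu$ for every such $G$. This is equivalent to $\mu_n\rightsquigarrow\mu$ in the space of probability measures with the weak topology [Kallenberg (2002), Theorem 16.16; the weak and vague topologies agree on this space].

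The map $\nu\mapsto\nu[K_{2^{-j}}]$ is continuous into $C_0$, because the translates of $K_{2^{-j}}$ are uniformly bounded and uniformly Lipschitz. Therefore $L_{n,j}\rightsquigarrow L_j:=\mu[K_{2^{-j}}]$ in $C_0$, jointly for finitely many $j$.

By (5.1) and the portmanteau theorem, $\mathbb E\|L_{j+1}-L_j\|_\infty\lesssim2^{-\theta j}$. So $L_j$ converges almost surely in $C_0$ to a limit $\mathcal L$. Since $L_j(a)\,da\to\mu$ weakly, $\mathcal L$ is a density of $\mu$. Summing (5.1) also gives

$$
\limsup_{n\to\infty}\mathbb E\|\mathcal L_n-L_{n,j}\|_\infty\lesssim2^{-\theta j}.
$$

Together with $L_{n,j}\rightsquigarrow L_j$ and $L_j\to\mathcal L$, this implies $\mathcal L_n\rightsquigarrow\mathcal L$ in $C_0$ [Billingsley (1999), Theorem 3.2].

**(ii) Lipschitz functions.** Let $f\in\mathrm{BIL}_\beta$. We may assume that $\beta\le1$, and that $\|f\|_1$, $\|f\|_\infty$ and $\operatorname{Lip}(f)$ are at most $1/2$. Put $r:=2^{-J_n}\in[1/d_n,2/d_n]$ and

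$$
g^\delta:=f_\delta-f_\delta*K_r,\qquad\delta\in D_n .
$$

Then $\|g^\delta\|_1\le1$, $\|g^\delta\|_\infty\le1/\delta\le n$ and $|\widehat{g^\delta}(\lambda)|\le|1-\hat K(r\lambda)|\le r|\lambda|$, so (4.1) holds. Further, $\operatorname{Lip}(g^\delta)\le n^2$, and by Assumption 2,

$$
r^\gamma+\|g^\delta\|_\infty/n\le\sigma_n^2:=(2/d_n)^\gamma+(e_n\underline h_n)^{-1}=o(\log^{-2}n).
$$

Take $p:=\lceil\log n\rceil+1$, so that $p\sigma_n\to0$. Proposition 4.1, Markov's inequality and the bound $p!\le p^{p-1}$ show that, for all fixed $\tau,M>0$,

$$
\sup_{\delta\in D_n}\mathbb P\big\{\|\mu_n[g^\delta]\|_\infty>\tau\big\}\le\frac{(p+1)n^2}{\tau^2}\Big(\frac{Cp\sigma_n}{\tau}\Big)^{p-1}=o(n^{-M}). \tag{5.2}
$$

To move the supremum inside the probability, we use a grid. First note that $|f|\ge|f(y)|/2$ on the interval of length $|f(y)|$ that starts at $y$ and points away from the origin. Since $\int|f(x)||x|^\beta dx<\infty$, it follows that $|f(y)|\lesssim|y|^{-\beta/2}$.

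Let $\eta:=n^{-8/\beta}$, and consider the $O(\eta^{-1}\log n)$ points $(1+\eta)^i\underline h_n/d_n$, $i\ge0$, that lie in $D_n$. Every $\delta\in D_n$ equals $z\delta'$ for some grid point $\delta'$ and some $z\in[1,1+\eta]$. Then

$$
\|g^{\delta'}-g^{\delta}\|_\infty\le2n\sup_y|zf(zy)-f(y)|\lesssim n\Big[\eta+\sup_y\big(\eta|y|\wedge|y|^{-\beta/2}\big)\Big]\lesssim n\eta^{\beta/4}=\frac1n,
$$

where the last supremum is bounded by splitting at $|y|=\eta^{-1/2}$. A union bound over the grid, using (5.2), now yields

$$
\sup_{\delta\in D_n}\big\|\mu_n[f_\delta]-\mu_n[f_\delta*K_r]\big\|_\infty=o_p(1). \tag{5.3}
$$

By Fubini's theorem, $\mu_n[f_\delta*K_r](a)=\int f(y)\mathcal L_n(a+\delta y)\,dy$. This differs from $\mathcal L_n(a)\int f$ by at most $w(\mathcal L_n,\overline h_n/d_n)$, where

$$
w(U,\delta):=\int|f(y)|\sup_{|a-a'|\le\delta|y|}|U(a)-U(a')|\,dy .
$$

The functional $w$ is Lipschitz in $U\in C_0$, uniformly in $\delta$. By dominated convergence, $w(U,\delta)\to0$ as $\delta\to0$. Step (i) and the continuous mapping theorem therefore give $w(\mathcal L_n,\overline h_n/d_n)=o_p(1)$. With (5.3), this proves $R_n(f)=o_p(1)$.

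**(iii) Brackets.** Fix $\tau>0$, and cover $\mathscr F$ by finitely many continuous $\tau$-brackets $[l_i,u_i]$, each of which meets $\mathscr F$. We may take their endpoints in $\mathrm{BIL}_\beta$. Indeed, for $m>\operatorname{Lip}(F)$ the function

$$
x\mapsto\sup_y\{(u_i\wedge F)(y)-m|x-y|\}
$$

is Lipschitz and lies between $u_i\wedge F$ and $F$. As $u_i\wedge F\ge-F$, it belongs to $\mathrm{BIL}_\beta$. As $m\to\infty$ it decreases to the bounded continuous function $u_i\wedge F$, pointwise and hence in $L^1$. Approximate $l_i\vee(-F)$ from below in the same way. For large $m$, this gives a $\tau$-bracket containing $[l_i,u_i]\cap\mathscr F$.

Since $\mathcal L_n^f$ is monotone in $f$,

$$
\sup_{f\in\mathscr F}R_n(f)\le\max_i\,[R_n(l_i)\vee R_n(u_i)]+\tau\|\mathcal L_n\|_\infty .
$$

The maximum is $o_p(1)$ by (ii), and $\|\mathcal L_n\|_\infty=O_p(1)$ by (i). As $\tau$ is arbitrary, (iii) follows.

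Finally, Assumption 2 and (iii) give $\mathcal L_n^f(a,h_n)=\mathcal L_n(a)\int f+o_p(1)$, uniformly on $\mathscr F\times\mathbb R$. The linear map that sends $U$ to $(f,a)\mapsto U(a)\int f$ is bounded from $C_0$ to $\ell_\infty(\mathscr F\times\mathbb R)$, because $|\int f|\le\|F\|_1$. The theorem now follows from (i). ∎

## 6. Controlling the zero energy process

Let $\mathbb E_t$ denote expectation conditional on $\mathcal F_t:=\sigma(\varepsilon_s:s\le t)$. Proposition 4.1 follows from two lemmas. The first is of John–Nirenberg type and holds for any filtration. Its last factor is what will allow us to integrate over $a$.

**Lemma 6.1.** *Let $\xi_1,\dots,\xi_n$ be bounded and adapted. Suppose that, for constants $A$ and $B$,*

$$
\Big|\mathbb E_t\sum_{s=t}^n\xi_s\Big|\le A,\qquad\mathbb E_t\sum_{s=t}^n|\xi_s|\le B,\qquad1\le t\le n .
$$

*Then, for every integer $p\ge1$,*

$$
\mathbb E\Big|\sum_{t=1}^n\xi_t\Big|^p\le p!\,\big(4\sqrt{AB}\big)^{p-1}\,\mathbb E\sum_{t=1}^n|\xi_t| .
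$$

The second is a standard estimate of local limit type, close to Lemma 9.3 of Duffy (2016).

**Lemma 6.2.** *Under Assumption 1, there is an integer $k_0\ge1$ with the following property. Let $\kappa\in[0,1]$, and let $G\in\mathrm{BI}$ satisfy $|\hat G(\lambda)|\le M(1\wedge|\lambda|)^\kappa$ for all $\lambda\neq0$. Then*

$$
|\mathbb E_tG(x_{t+k})|\le CMd_k^{-1-\kappa},\qquad t\ge0,\ k\ge k_0,
$$

*where $C$ depends only on $\kappa$ and the model.*

**Proof of Proposition 4.1.** Put $U:=\mu_n[g]$ and fix $a$. Then $U(a)=\sum_t\xi_t$, where $\xi_t:=G(x_t)/n$ and $G(x):=g(x/d_n-a)$. The Fourier transform of $|G|$ is bounded by $d_n$. Since $rd_n\ge1$, that of $G$ satisfies

$$
|\hat G(\lambda)|\le d_n(1\wedge rd_n|\lambda|)\le r^\gamma d_n^{1+\gamma}(1\wedge|\lambda|)^\gamma .
$$

In each of the next two sums, bound the first $k_0$ terms by $\|g\|_\infty/n$ each. To the remaining terms apply Lemma 6.2, with $\kappa=\gamma$ and $\kappa=0$, respectively. By (2.2),

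$$
\begin{aligned}
\Big|\mathbb E_t\sum_{s=t}^n\xi_s\Big|&\lesssim\frac{\|g\|_\infty}n+\frac{r^\gamma}n\sum_{k=1}^n\Big(\frac{d_n}{d_k}\Big)^{1+\gamma}\lesssim\frac{\|g\|_\infty}n+r^\gamma=:\sigma^2,\\
\mathbb E_t\sum_{s=t}^n|\xi_s|&\lesssim\frac{\|g\|_\infty}n+\frac1n\sum_{k=1}^n\frac{d_n}{d_k}\lesssim1 .
\end{aligned}
$$

Lemma 6.1 gives $\mathbb E|U(a)|^p\le p!\,(C\sigma)^{p-1}\,\mathbb E\mu_n[|g|](a)$. Since $\int\mu_n[|g|](a)\,da=\|g\|_1\le1$, we obtain

$$
\mathbb E\int_{\mathbb R}|U(a)|^p\,da\le p!\,(C\sigma)^{p-1}.
$$

The function $U$ is integrable and has $\operatorname{Lip}(U)\le\operatorname{Lip}(g)$, so it vanishes at infinity. Integrating the derivative of $|U|^{p+1}$ gives

$$
\|U\|_\infty^{p+1}\le(p+1)\operatorname{Lip}(g)\int_{\mathbb R}|U(a)|^p\,da .
$$

The last two displays prove the proposition. ∎

## 7. Proofs of Lemmas 6.1 and 6.2

**Proof of Lemma 6.1.** Replacing $A$ by $A\wedge B$, we may assume that $A\le B$. Let $T_t:=\sum_{s=t}^n\xi_s$ and $T_{n+1}:=0$. The tower property gives $|\mathbb E_sT_{s+1}|\le A$. Since $T_s^2-T_{s+1}^2=\xi_s(T_s+T_{s+1})$,

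$$
\mathbb E_tT_t^2=\mathbb E_t\sum_{s=t}^n\xi_s\,\mathbb E_s(T_s+T_{s+1})\le2AB. \tag{7.1}
$$

Let $V_t:=\max_{s\le t}|\xi_1+\dots+\xi_s|$, with $V_0:=0$, and let $W_t:=V_n-V_{t-1}$. For $s\ge t$ we have $\xi_t+\dots+\xi_s=\mathbb E_sT_t-\mathbb E_sT_{s+1}$, so

$$
W_t\le\max_{t\le s\le n}|\xi_t+\dots+\xi_s|\le A+\max_{t\le s\le n}|\mathbb E_sT_t| .
$$

Apply Doob's $L^2$ inequality to the martingale $s\mapsto\mathbb E_sT_t$, conditionally on $\mathcal F_t$. With (7.1), this gives

$$
\mathbb E_tW_t\le A+2\sqrt{2AB}\le c:=4\sqrt{AB}.
$$

We claim that $\mathbb E_tW_t^p\le p!\,c^{p-1}\,\mathbb E_tW_t$ for all $t$. This is trivial for $p=1$. If it holds for $p-1$, then $\mathbb E_sW_s^{p-1}\le(p-1)!\,c^{p-1}$. The differences $W_s-W_{s+1}=V_s-V_{s-1}$ are nonnegative and $\mathcal F_s$-measurable, and $W_{n+1}=0$. Hence

$$
\mathbb E_tW_t^p=\mathbb E_t\sum_{s=t}^n(W_s^p-W_{s+1}^p)\le p\,\mathbb E_t\sum_{s=t}^n(W_s-W_{s+1})\,\mathbb E_sW_s^{p-1}\le p!\,c^{p-1}\,\mathbb E_tW_t,
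$$

which proves the claim. Take $t=1$, take expectations, and use $|T_1|\le W_1\le\sum_t|\xi_t|$. ∎

**Proof of Lemma 6.2.** The variable $x_{t+k}$ is the sum of an $\mathcal F_t$-measurable term and $\sum_{j=0}^{k-1}\Phi_j\varepsilon_{t+k-j}$. The latter is independent of $\mathcal F_t$ and has characteristic function $\psi_k(\lambda):=\prod_{j=0}^{k-1}\psi(\Phi_j\lambda)$. If $\psi_k$ is integrable, Fourier inversion of its density gives $|\mathbb E_tG(x_{t+k})|\le\int|\hat G||\psi_k|$. It is thus enough to prove that, for large $k$,

$$
\int(1\wedge|\lambda|)^\kappa|\psi_k(\lambda)|\,d\lambda\lesssim d_k^{-1-\kappa}, \tag{7.2}
$$

a bound which also shows that $\psi_k$ is integrable.

Let $m:=\lfloor k/2\rfloor$. Keeping the last $m$ factors of $\psi_k$ and using the arithmetic–geometric mean inequality,

$$
|\psi_k(\lambda)|\le\frac1m\sum_{j=k-m}^{k-1}|\psi(\Phi_j\lambda)|^m .
$$

So it suffices to prove (7.2) with $|\psi(\Phi_j\lambda)|^m$ in place of $|\psi_k(\lambda)|$, uniformly over these $j$. By regular variation, they satisfy $|\Phi_j|b_m\asymp d_k$ uniformly for large $k$.

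The function $\Lambda:=-\log|\psi|$ is even and regularly varying at zero with index $\alpha$. Potter's bound [Bingham, Goldie and Teugels (1987), Theorem 1.5.6] therefore provides a $u_0>0$ such that

$$
\Lambda(u)\ge\tfrac12(u/v)^{\alpha/2}\Lambda(v),\qquad 0<v\le u\le u_0 .
$$

Take $v=1/b_m$, and note that $m\Lambda(1/b_m)\to1$ by (2.1). For large $m$, we obtain

$$
|\psi(u)|^m\le2\exp\big(-\tfrac14|b_mu|^{\alpha/2}\big),\qquad|u|\le u_0,
$$

the case $|u|\le1/b_m$ being trivial. The region $|\Phi_j\lambda|\le u_0$ thus contributes at most $C(|\Phi_j|b_m)^{-1-\kappa}\lesssim d_k^{-1-\kappa}$ to the integral.

Since $\psi$ is uniformly continuous and lies in $L^{p_0}$, it vanishes at infinity. In particular $\varepsilon_0$ is not lattice, and so $q:=\sup_{|u|\ge u_0}|\psi(u)|<1$. The remaining region contributes at most $|\Phi_j|^{-1}q^{m-p_0}\int|\psi|^{p_0}$. This is exponentially small in $k$, and (7.2) follows. ∎
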